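# Elliptic Ruijsenaars–Schneider Models and Quantum K-theory of ADHM Moduli Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koroteev embedded the classical equivariant K-theory of the rank $N$ ADHM moduli spaces into the space of vertex functions of $A$-type quiver varieties, and conjectured a quantum deformation of this correspondence. We prove the conjecture for all ranks and all Hamiltonians: as $n\to\infty$, the spectrum of the $nN$-particle elliptic Ruijsenaars–Schneider model converges to the spectrum of explicit generators of the quantum K-ring. We also prove a converse, which recovers the spectrum for a fixed number of particles from moduli spaces of large instanton charge. For $|q|>1>|\hbar|$ the first limit holds analytically, away from a discrete set, over the disc $|p|<\min(1,|q\hbar|^N)$. This disc is maximal, and the hypothesis on $q$ cannot be dropped.

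## 1. Introduction

Quasimap counts attach a commutative algebra to a Nakajima quiver variety, and Bethe equations describe its spectrum [KPSZ, AO]. For the cotangent bundle to the flag variety, the same counts produce eigenfunctions of the trigonometric Ruijsenaars–Schneider (tRS) model.

Koroteev used this to compare two different quivers. He restricted the equivariant parameters of $T^*\mathbb Fl_{nN}$ to a lattice and embedded the *classical* K-theory of the ADHM spaces $\mathcal M_{N,k}$ into the space of tRS eigenfunctions [K, Theorems 3.3 and 4.6]. As $n\to\infty$, the Hamiltonians become multiplications by tautological classes. His Main Conjecture [K, Conjecture 5.4] predicts that the elliptic (eRS) model does the same for *quantum* K-theory.

### 1.1. Goals of the Paper

Let $q,\hbar$ be the torus weights of the plane and $w_1,\dots,w_N$ the framing weights. Throughout, these are nonzero complex numbers, $|\hbar|<1$, and the numbers $w_lq^i\hbar^j$ ($i,j\in\mathbb Z$) are pairwise distinct. Put
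$$\kappa=(q\hbar)^{-1},\qquad P(u)=\prod_l(1-w_lu),\qquad R=\min(1,|q\hbar|^N).$$

A fixed point of $\mathcal M_{N,k}$ is an $N$-tuple $\boldsymbol\lambda$ of partitions of total size $k$. It labels two objects:

- an eigenvalue $\mathscr Y_{\boldsymbol\lambda}(u)$ of quantum multiplication by $\sum_r(-u)^r\Lambda^r\mathscr U$, where $\mathscr U$ is the universal class;
- a joint eigenvalue $\mathscr E^{(n)}_{\boldsymbol\lambda}(u)=\sum_r(-u)^r\mathscr E^{(n)}_r$ of the $nN$-particle eRS model.

Our main formula is
$$\lim_{n\to\infty}\mathscr E^{(n)}_{\boldsymbol\lambda}(u)=(p;p)_\infty\sum_{\mu}p^{|\mu|}\prod_{i\ge1}\mathscr Y_{\boldsymbol\lambda}(\hbar^{i-1}\kappa^{\mu_i}u).\tag{1.1}$$
Here $\mu$ runs over all partitions, and $p$ is both the elliptic nome and the quantum parameter.

Theorem 4.4 proves (1.1) in every order in $p$. It gives the quantum version of Koroteev's embedding and proves his conjecture, with a misprint in the prefactor corrected. Theorem 4.5 reverses the correspondence. Theorem 5.1 proves (1.1) for analytic functions when $|q|>1$, and Proposition 5.5 shows in what sense this is sharp.

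### 1.2. Motivation

For $N=1$, a large $n$ limit of the first eRS operator was conjectured in free field form by Feigin, Hashizume, Hoshino, Shiraishi and Yanagida [FHHSY]. Feigin, Jimbo, Miwa and Mukhin developed the Bethe ansatz for the free field operators [FJMM1, FJMM2]. Koroteev and Sciarappa proposed the relation to ADHM spaces in all ranks and checked it in low orders [KS1, KS2]. We know of no published proof.

For a fixed number of particles, the eigenfunctions were constructed by Langmann, Noumi and Shiraishi [LNS]. The recent preprint [K2] expresses them and their eigenvalues through affine Laumon spaces. We do not use that description.

Several ingredients below are known. Sums like (1.1) are $q$-characters [N, FJMM2]. Lemma 3.2 is a multiplicative analogue of the bilinear identities of Grekov and Nekrasov [GN], and we prove it with the involution of Bressoud and Zeilberger [BZ]. Theorem 4.5 is in the spirit of the physical 2d/4d duality [DHL].

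Our method is to show that the Wronski relation of Noumi and Sano [NS] and the identity for $q$-characters are one equation, attached to two different systems of lattice paths. We then compare the solutions.

### 1.3. Structure of the Paper

Section 2 derives the bilinear equation for the eRS model, and Section 3 derives it for the ADHM spaces. Section 4 solves it and proves the correspondence in both directions. Section 5 treats convergence. The Appendix shows that the Bethe roots are nondegenerate.

## 2. The Elliptic Ruijsenaars–Schneider Model

### 2.1. Hamiltonians and Eigenfunctions

Let $\theta(x)=(x;p)_\infty(p/x;p)_\infty$, and let $T_i$ be the shift $\zeta_i\mapsto q\zeta_i$. The commuting Hamiltonians for $M$ particles are
$$E_r=\hbar^{\binom r2}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{\theta(\hbar\zeta_j/\zeta_i)}{\theta(\zeta_j/\zeta_i)}\prod_{i\in I}T_i .$$
These are $\hbar^{r(M-1)}$ times the usual operators with Macdonald parameter $\hbar^{-1}$.

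Fix $a_1,\dots,a_M\in\mathbb C^\times$, distinct modulo $q^{\mathbb Z}$. Let $\mathsf m$ be a monomial in $\zeta$, with complex exponents, such that $T_i\mathsf m=\hbar^{1-i}a_i\mathsf m$. Put $y_i=\zeta_{i+1}/\zeta_i$ for $i<M$ and $y_M=p\zeta_1/\zeta_M$, so that $p=y_1\cdots y_M$. The $E_r$ act on $\mathsf m\,\mathbb C[[y]]$. Write $\operatorname{CT}(\mathsf mf)$ for the part of $f$ lying in $\mathbb C[[p]]$.

**Lemma 2.1** (cf. [LNS]). *There is a unique joint eigenfunction $\Psi\in\mathsf m\,\mathbb C[[y]]$ with $\operatorname{CT}\Psi=1$ and eigenvalues $\mathscr E_r\in e_r(a)+p\,\mathbb C[[p]]$.*

*Proof.* The operator $E_r$ is triangular. Its diagonal entry on $\mathsf mp^j\zeta^c$ is $e_r(q^{c_1}a_1,\dots,q^{c_M}a_M)$. Choose a linear combination $E$ of the $E_r$ whose entries with $c\ne0$ all differ from the entry with $c=0$. Induction on the degree in $y$ gives a unique normalized eigenfunction of $E$.

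An eigenfunction with the same eigenvalue and zero constant term vanishes, as one sees from its lowest term. Apply this to $E_r\Psi-\operatorname{CT}(E_r\Psi)\Psi$. ∎

For $M=nN$, with $n$ at least the length of each $\lambda^{(l)}$, we take
$$a_{(l-1)n+i}=w_l\,q^{\lambda_i^{(l)}}\hbar^{i-1},\qquad 1\le i\le n.\tag{2.1}$$
This defines $\Psi^{(n)}_{\boldsymbol\lambda}$ and $\mathscr E^{(n)}_{\boldsymbol\lambda}$. At $y_M=0$ we recover the tRS eigenfunction with leading term $\mathsf m$. Up to conventions, this is the vertex function used in [K].

### 2.2. The Wronski Relation

Define
$$H_s=\hbar^{sM}\sum_{\substack{\mu\in\mathbb Z_{\ge0}^M\\|\mu|=s}}\ \prod_{i<j}\frac{q^{\mu_j}\theta(q^{\mu_i-\mu_j}\zeta_i/\zeta_j)}{\theta(\zeta_i/\zeta_j)}\prod_{i,j}\prod_{c=0}^{\mu_i-1}\frac{\theta(q^c\hbar^{-1}\zeta_i/\zeta_j)}{\theta(q^{c+1}\zeta_i/\zeta_j)}\prod_iT_i^{\mu_i}.$$

**Theorem 2.2** ([NS, Theorem 1.2], in multiplicative notation). *For all $l\ge0$,*
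$$\sum_{r+s=l}(-\hbar)^r\,\theta(\hbar^{-r}q^s)\,E_rH_s=0 .$$

Thus $H_s$ is a polynomial in the $E_r$ over $\mathbb C[[p]]$, and $H_s\Psi=\mathscr H_s\Psi$. By the triple product identity, the series $\mathscr E(u)=\sum(-u)^r\mathscr E_r$ and $\mathscr H(u)=\sum u^s\mathscr H_s$ satisfy
$$\sum_{m\in\mathbb Z}(-1)^mp^{\binom m2}\,\mathscr E(\hbar^{1-m}u)\,\mathscr H(q^mu)=0.\tag{2.2}$$

Put $\phi_v(u)=vu/(1-vu)$ for $v\neq0$. Let $\langle S\rangle$ be the span of the $\phi_v$ with $v\in S$. Let $\mathcal R$ be the span of all $\phi_v^b$ with $b\ge1$. Over $\mathbb C$, it consists of the rational functions that vanish at $0$ and are bounded at $\infty$.

For a series $Y=1+O(u)$ and $t\in\{q,\hbar\}$, let $Y^{[t]}=1+O(u)$ be the unique solution of
$$Y^{[t]}(u)=Y(u)\,Y^{[t]}(tu).$$

**Proposition 2.3.** *Let $Y=\prod_i(1-a_iu)/(1-\hbar a_iu)$. Then*
$$\mathscr E/Y^{[\hbar]}\in1+p\langle a_1,\dots,a_M\rangle[[p]],\qquad \mathscr H/Y^{[q]}\in1+p\,\mathcal R[[p]].$$

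*Proof.* The first claim holds because $Y^{[\hbar]}=\prod(1-a_iu)$ and $\mathscr E$ has degree at most $M$.

For the second, use $\mathscr H_s=\operatorname{CT}(H_s\Psi)$. The term $\mu$ of $H_s\Psi$ has leading coefficient
$$\prod_i(\hbar a_i)^{\mu_i}\frac{(\hbar^{-1};q)_{\mu_i}}{(q;q)_{\mu_i}}.$$
Expand the logarithms of the theta functions and sum over $c$. Every further coefficient in $y$ is then the leading one times a fixed Laurent polynomial in $q^{\mu_1},\dots,q^{\mu_M}$.

Hence each coefficient of $\mathscr H$ in $p$ is a finite linear combination of products $\prod_i\Phi(q^{c_i}a_iu)$, where $c_i\in\mathbb Z$ and
$$\Phi(u)=\sum_{j\ge0}\frac{(\hbar^{-1};q)_j}{(q;q)_j}(\hbar u)^j,\qquad \frac{\Phi(u)}{\Phi(qu)}=\frac{1-u}{1-\hbar u}.$$
The coefficient of $p^0$ is $\prod\Phi(a_iu)=Y^{[q]}$. Since $\Phi(q^cu)/\Phi(u)\in1+\mathcal R$ and $\mathscr H(0)=1$, the claim follows. ∎

## 3. Quantum Multiplication in $K_{\mathsf T}(\mathcal M_N)$

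### 3.1. Bethe Equations

Number the boxes of $\boldsymbol\lambda$ by $b=1,\dots,k$. The box $(i,j)$ of $\lambda^{(l)}$ has weight $\chi_b=w_lq^{j-1}\hbar^{i-1}$.

We use the following description of the localized quantum K-ring ([KPSZ, §2], [AO], [K, Proposition 5.3]). Quantum multiplication has an eigenbasis $\psi_{\boldsymbol\lambda}=[\boldsymbol\lambda]+O(p)$. The quantum tautological class of a symmetric polynomial $\tau$ acts on $\psi_{\boldsymbol\lambda}$ by $\tau(s_1,\dots,s_k)$, where the $s_b\in\chi_b+p\,\mathbb C[[p]]$ solve
$$\prod_{l=1}^N\frac{s_b-w_l}{s_b-\kappa w_l}\prod_{c\ne b}\ \prod_{t\in\{q,\hbar,\kappa\}}\frac{s_b-ts_c}{s_b-t^{-1}s_c}=p.\tag{3.1}$$
We normalize the quantum parameter by this equation. Other conventions differ by a sign and a power of $\sqrt{q\hbar}$.

Call a solution *nondegenerate* if $s_b\notin\{0,w_l,\kappa w_l\}$ and $s_b/s_c\notin\{1,q,\hbar,\kappa\}$ for $b\neq c$. The next lemma is proved in the Appendix. It shows that it does not matter whether (3.1) is read with denominators cleared.

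**Lemma 3.1.** *The formal solution attached to $\psi_{\boldsymbol\lambda}$ is nondegenerate.*

The universal class is $\mathscr U=\mathscr W-(1-q)(1-\hbar)\mathscr V$, where $\mathscr W$ and $\mathscr V$ are the framing and tautological bundles. Therefore
$$\mathscr Y_{\boldsymbol\lambda}(u)=P(u)\frac{Q(qu)Q(\hbar u)}{Q(u)Q(q\hbar u)},\qquad Q(u)=\prod_b(1-s_bu).\tag{3.2}$$

### 3.2. The $q$-Characters

For a power series $Y=1+O(u)$ in $u$ and $p$, and for $t\in\{q,\hbar\}$, set
$$Y^{[t]}_\mu(u)=Y^{[t]}(u)\prod_{i=1}^{\ell(\mu)}\frac{Y(t^{i-1}\kappa^{\mu_i}u)}{Y(t^{i-1}u)},\qquad X_t[Y]=(p;p)_\infty\sum_\mu p^{|\mu|}\,Y^{[t]}_\mu .$$
The right side of (1.1) is $X_\hbar[\mathscr Y_{\boldsymbol\lambda}]$.

Write $Y=\sum(-u)^r\Lambda_r$. Summing over the differences $\mu_i-\mu_{i+1}$, we find that the coefficient of $(-u)^r$ in $X_\hbar[Y]$ is
$$\sum_{r_1+r_2+\dots=r}\ \prod_{i\ge1}\frac{(1-p^i)\,\hbar^{(i-1)r_i}\Lambda_{r_i}}{1-p^i\kappa^{r_1+\dots+r_i}}.\tag{3.3}$$
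By the $q$-binomial theorem this equals
$$\frac{(p;p)_\infty(pq^{-r};p)_\infty}{(\hbar^r;p)_\infty(p\kappa^r;p)_\infty}\,\Lambda_r+(\text{a polynomial in }\Lambda_1,\dots,\Lambda_{r-1}).\tag{3.4}$$
In particular $X_\hbar[Y]$ determines $Y$. Let $\mathbb X_r$ be the operator (3.3) with $\Lambda_j$ replaced by quantum multiplication by the quantum class of $\Lambda^j\mathscr U$.

**Lemma 3.2.** *For every $Y$, the pair $(X_\hbar[Y],X_q[Y])$ satisfies (2.2).*

*Proof.* We must show that
$$\sum_{m,\mu,\nu}(-1)^mp^{\binom m2+|\mu|+|\nu|}\,Y^{[\hbar]}_\mu(\hbar^{1-m}u)\,Y^{[q]}_\nu(q^mu)=0 .$$
Consider the map
$$(m,\mu,\nu)\mapsto\big(m-1,\ (\mu_2,\mu_3,\dots),\ (\mu_1+m-1,\nu_1,\nu_2,\dots)\big).$$
It is a bijection from the triples with $\mu_1+m>\nu_1$ to the remaining triples. It reverses the sign and preserves the power of $p$.

It also preserves the product. Indeed,
$$Y^{[t]}_\mu(u)=Y(\kappa^{\mu_1}u)\,Y^{[t]}_{(\mu_2,\mu_3,\dots)}(tu),$$
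and the factor that moves has argument $\kappa^{\mu_1}\hbar^{1-m}u=\kappa^{\mu_1+m-1}q^{m-1}u$. ∎

### 3.3. Cancellation of Poles

For a subset $S$ of a finite union of geometric progressions whose ratios are off the unit circle, put
$$\delta_S(u)=\prod_{v\in S}\frac{|1-vu|}{\max(1,|vu|)},\qquad \|f\|_{S,\alpha}=\sup_{u\in\mathbb C^\times}\delta_S(u)\,|f(u)|\,|u|^{-\alpha}.$$
The function $\delta_S$ is bounded. A meromorphic function of finite norm has at most simple poles, located in $S^{-1}$.

Let $s(p)$ be a nondegenerate solution of (3.1) by *algebraic* power series, with $s_b(0)=\chi_b$, and define $\mathscr Y$ by (3.2). Take the compact Riemann surface of this germ, with base point $o$. Remove the finitely many points other than $o$ at which $p$ or some $s_b$ has a pole, or at which the solution degenerates. For $R'<R$, let $\Sigma_{R'}$ be the component of $\{|p|<R'\}$ containing $o$. Put
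$$p_*=\kappa^Np,\qquad c_\infty=(p;p)_\infty/(p_*;p_*)_\infty .$$
On $\Sigma_{R'}$ we have $|p|,|p_*|\le R'/R<1$, so $c_\infty$ is finite and nonzero.

**Proposition 3.3.** *Let $\{t,t'\}=\{q,\hbar\}$ with $|t|\ne1$, and let $S=\{w_lt^i:i\ge0\}$. The series $X_t[\mathscr Y]/P^{[t]}$ is the expansion at $o$ of a function $x$ on $\Sigma_{R'}\times\mathbb C^\times$, holomorphic apart from simple poles at $u\in S^{-1}$. For some $\gamma\in(0,1)$, the norms*
$$\|x-1\|_{S,\gamma}\quad\text{and}\quad\|x-t'^{\,k}c_\infty\|_{S,-\gamma}$$
*are locally bounded on $\Sigma_{R'}$.*

*Proof.* Give the box $(i,j)$ of the quadrant the weight $\xi=t^{i-1}\kappa^{j-1}$. Put
$$\mathfrak a(u)=\frac{\mathscr Y(\kappa u)}{\mathscr Y(u)}=\frac{P(\kappa u)}{P(u)}\prod_{e\in\{q,\hbar,\kappa\}}\frac{Q(u/e)}{Q(eu)} .$$
Equation (3.1) says that $1+p\,\mathfrak a(1/s_b)=0$. The series in question is $(p;p)_\infty\sum p^{|\mu|}x_\mu$, where
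$$x_\mu=\frac{Q(t'u)}{Q(u)}\prod_{\xi\in\mu}\mathfrak a(\xi u)=\Pi_\mu\prod_{\xi\ \mathrm{addable}}\frac{Q(t'\xi u)}{Q(\xi u)}\prod_{\xi\ \mathrm{removable}}\frac{Q(\xi u/t')}{Q(\xi u)},\tag{3.5}$$
$$\Pi_\mu=\prod_{i\le\ell(\mu)}\frac{P(t^{i-1}\kappa^{\mu_i}u)}{P(t^{i-1}u)}.$$
The second equality in (3.5) follows from the identity
$$1-(1-t)(1-\kappa)\sum_{\xi\in\mu}\xi=\sum_{\rm addable}\xi-t\kappa\sum_{\rm removable}\xi .$$

A partition has $O(1+\sqrt{|\mu|})$ corners. The set $\{w_lt^{i-1}\kappa^{\mu_i}:i\ge1\}$ is a union of that many progressions of ratio $t$. Since $\max(1,|\kappa^jz|)\le\max(1,|\kappa|)^j\max(1,|z|)$, we get
$$\delta_S\,|\Pi_\mu|\le C^{1+\sqrt{|\mu|}}R^{-|\mu|}.\tag{3.6}$$

*Convergence almost everywhere.* Fix a point $\sigma\ne o$ of $\Sigma_{R'}$. By the Borel–Cantelli lemma, almost every $u$ satisfies $|1-s_b\xi u|\ge c(u)/(ij)$ for all $b$ and all boxes $(i,j)$, with $c(u)>0$. By (3.5) and (3.6), the series converges absolutely at such $u$.

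*Holomorphy.* Fix $u_0\in\mathbb C^\times$ and a small $\eta>0$. Call a box *critical* if $|1-s_b\xi u_0|<\eta$ for some $b$. By nondegeneracy and the Bethe equations, we can choose $\eta$ independently of $u_0$ so that:

- no two critical boxes share an edge;
- $(1+p\,\mathfrak a(z))/Q(z)$ is holomorphic on each disc $|1-s_bz|\le2\eta$.

The choice is locally uniform in $\sigma\neq o$. Near $o$ we may take for $\eta$ a fixed power of $|p|$.

Group together the partitions that agree outside the critical boxes. Critical boxes are not adjacent, so each class has a least element $\mu$ and arises from it by adding an arbitrary set of critical addable boxes. No removable box of $\mu$ is critical. The sum over the class is
$$p^{|\mu|}x_\mu\prod_{\xi\ \text{critical addable}}(1+p\,\mathfrak a(\xi u)).$$
Each small denominator of (3.5) is now cancelled. Near $(\sigma,u_0)$, the class sum multiplied by $\delta_S$ is therefore bounded by
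$$(|p|/R)^{|\mu|}\,\eta^{-C(1+\sqrt{|\mu|})}.\tag{3.7}$$
So the grouped series converges normally. Different groupings agree almost everywhere. This defines $x$ for $\sigma\ne o$ and bounds $\|x\|_{S,0}$.

*Behaviour at $0$ and $\infty$.* Choose $c>0$ small. As $u\to0$ or $u\to\infty$, every partition with $|\mu|\le c\,\big|\log|u|\big|$ is a class by itself. For these partitions,
$$x_\mu=1+O\big((1+|\mu|)|u|^{1/2}\big)\quad\text{or}\quad x_\mu=t'^{\,k}\kappa^{N|\mu|}\big(1+O((1+|\mu|)|u|^{-1/2})\big),$$
respectively. By (3.7), the other classes contribute $O(\min(|u|,|u|^{-1})^\gamma)/\delta_S$, with $\gamma>0$ independent of $\sigma$. This proves both bounds away from $o$.

*The base point.* Let $u_0^{-1}$ lie outside all the cosets $w_lq^{\mathbb Z}\hbar^{\mathbb Z}$, and let $J$ be large. For small $p$, each partition with $|\mu|\le J$ is a class by itself. By (3.7) the other classes contribute $O(|p|^{J/2})$. Hence the Laurent expansion of $x$ at $o$ is the given formal series, and $x$ is holomorphic at $o$. The bounds extend to $o$ by the maximum principle. ∎

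## 4. Matching Spectra

### 4.1. Lattice Paths

In this subsection we work over any field of characteristic zero in which $q$ and $\hbar$ are multiplicatively independent.

A *path* is a sequence $(v_i)_{i\in\mathbb Z}$ of nonzero elements, with *vertical* steps $v_{i+1}=\hbar v_i$ and *horizontal* steps $v_{i+1}=v_i/q$, that changes direction finitely often. A *configuration* $\Gamma$ is a finite set of paths in distinct cosets of $q^{\mathbb Z}\hbar^{\mathbb Z}$.

Let $V$ be its set of vertices, $A$ the set of starting points of vertical steps, and $B$ the set of endpoints of horizontal steps. Then
$$V=A\sqcup qB=\hbar A\sqcup B .$$
So the formal sum $A-\hbar A=B-qB=\sum m_v[v]$ is finite. We set $Y_\Gamma=\prod(1-vu)^{m_v}$ and call $\sum m_v[v]$ its divisor.

Let $Y=Y_\Gamma$, and substitute $\mathscr E=Y^{[\hbar]}d$ and $\mathscr H=Y^{[q]}h$ in (2.2). The equation becomes
$$\mathcal F(d,h):=\sum_m(-1)^mp^{\binom m2}W_m(u)\,d(\hbar^{1-m}u)\,h(q^mu)=0,\tag{4.1}$$
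where, for $m\ge0$,
$$W_{1+m}=\prod_{j=1}^m\frac{Y(\hbar^{-j}u)}{Y(q^ju)},\qquad W_{-m}=\prod_{j=1}^m\frac{Y(q^{-j}u)}{Y(\hbar^ju)}.\tag{4.2}$$
Each $W_m$ lies in $1+\mathcal R$. By telescoping, its divisor is
$$\hbar^{1-m}A+q^mB-V.\tag{4.3}$$

**Proposition 4.1.** *Equation (4.1) has a solution with $d\in1+p\langle A\rangle[[p]]$ and $h\in1+p\langle B\rangle[[p]]$. If $d'\in1+p\langle A\rangle[[p]]$ and $h'\in1+p\,\mathcal R[[p]]$ solve it modulo $p^J$, then $(d',h')\equiv(d,h)$ modulo $p^J$.*

*Proof.* Put $\Delta_tf=f(tu)-f(u)$ and $L(f,g)=\Delta_\hbar f-\Delta_qg$. The coefficient of $p^j$ in (4.1) reads
$$L(d_j,h_j)=F_j,\tag{4.4}$$
where $F_j$ depends only on lower coefficients. The space $\mathcal R$ is a free module over the ring of Laurent polynomials in the two shifts. Hence
$$\ker L|_{\mathcal R^2}=\{(\Delta_qf,\Delta_\hbar f):f\in\mathcal R\}.\tag{4.5}$$

The elements of $A$ are distinct modulo $q^{\mathbb Z}$, so $\langle A\rangle\cap\Delta_q\mathcal R=0$. Thus $L$ is injective on $\langle A\rangle\oplus\mathcal R$, which proves uniqueness.

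For existence, take $G\in1+p\,\mathcal R[[p]]$ and put
$$Y_G=Y\,\frac{G(qu)G(\hbar u)}{G(u)G(q\hbar u)},\qquad d=\frac{X_\hbar[Y_G]}{Y^{[\hbar]}},\qquad h=\frac{X_q[Y_G]}{Y^{[q]}}.$$
Both $d$ and $h$ lie in $1+p\,\mathcal R[[p]]$, and they solve (4.1) by Lemma 3.2. Adding $p^jf$ to $G$ adds $(\Delta_qf,\Delta_\hbar f)$ to $(d_j,h_j)$ and leaves lower coefficients unchanged.

Suppose the coefficients of order less than $j$ have the required form. Then $F_j\in\langle V\rangle$ by (4.3). Also $F_j\in L(\mathcal R^2)$, so its coefficients sum to zero along each path.

The space $\langle A\rangle\oplus\langle B\rangle$ has a basis indexed by the steps, and
$$L(\text{step }v_i\to v_{i+1})=\phi_{v_{i+1}}-\phi_{v_i}.\tag{4.6}$$
Taking partial sums gives a preimage of $F_j$ in this space. By (4.5), we can adjust $G$ so that $(d_j,h_j)$ equals that preimage. ∎

Write $(d_\Gamma,h_\Gamma)$ for this solution. We need three configurations of $N$ paths, and each is determined by its set $A$:

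| Configuration | $A$ | $Y_\Gamma$ |
|---|---|---|
| $\Gamma^+$ | $w_lq^{\lambda^{(l)}_i}\hbar^{i-1},\ i\ge1$ | $Y^+=\mathscr Y_{\boldsymbol\lambda}\vert_{p=0}$ |
| $\Gamma_n$ | the same, with $1\le i\le n$ | $Y^+(u)/P(\hbar^nu)$ |
| $\Gamma^-$ | $w_l\hbar^{-i},\ i\ge1$ | $1/P(u)$ |

The paths of $\Gamma^+$ follow the boundaries of the Young diagrams. Those of $\Gamma_n$ turn and become horizontal after $n$ rows, and $\Gamma^-$ describes this last turn.

**Proposition 4.2.** *The Bethe roots attached to $\psi_{\boldsymbol\lambda}$ are algebraic functions of $p$, and*
$$\mathscr E^{(n)}_{\boldsymbol\lambda}=Y^{[\hbar]}_{\Gamma_n}d_{\Gamma_n},\qquad X_\hbar[\mathscr Y_{\boldsymbol\lambda}]=Y^{[\hbar]}_{\Gamma^+}d_{\Gamma^+}.$$
*Likewise $\mathscr H=Y^{[q]}_{\Gamma_n}h_{\Gamma_n}$ and $X_q[\mathscr Y_{\boldsymbol\lambda}]=Y^{[q]}_{\Gamma^+}h_{\Gamma^+}$.*

*Proof.* For $\Gamma_n$, combine (2.2) with Propositions 2.3 and 4.1.

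For $\Gamma^+$ we use Artin approximation [A]: a formal solution of a polynomial system agrees, modulo any $p^J$, with an algebraic one. Take such a solution of (3.1). For large $J$ it is nondegenerate by Lemma 3.1.

Its two $q$-characters solve (4.1) as in the previous proof, with $G=Q/(Q|_{p=0})$. Proposition 3.3 with $t=\hbar$ shows that the coefficients of $X_\hbar[\mathscr Y]$ in $p$ are entire. So $d\in1+p\langle A\rangle[[p]]$, and the pair is $(d_{\Gamma^+},h_{\Gamma^+})$.

By (3.4) and (3.2), this determines the roots. The algebraic solution is therefore independent of $J$ and equals the formal one. ∎

### 4.2. Separating the Corners

**Lemma 4.3.** *Let $\Gamma',\Gamma''$ be configurations over $\mathbb C$, and let $K$ be an indeterminate. Let $(d,h)$ be the solution for $\Gamma'\cup K\Gamma''$ over $\mathbb C(K)$.*

1. *Its coefficients in the basis $p^j\phi_v$ are regular at $K=0$, and setting $K=0$ gives the solution for $\Gamma'$.*
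2. *Let $\Gamma$ be a configuration with $Y_\Gamma(u)=Y_{\Gamma'}(u)Y_{\Gamma''}(K_0u)$, where $K_0\in\mathbb C^\times$. Suppose the coefficients of order less than $J$ are regular at $K_0$, and every $v$ occurring in $d$ below that order specializes into $A(\Gamma)$. Then $d|_{K=K_0}\equiv d_\Gamma$ modulo $p^J$.*

*Proof.* Let $\mathcal O\subset\mathbb C(K)$ be the ring of functions regular at $0$. For distinct $v,v'\in\mathbb C^\times\cup K\mathbb C^\times$,
$$\phi_v\phi_{v'}=\frac{v'\phi_v-v\phi_{v'}}{v-v'},$$
and both coefficients lie in $\mathcal O$. So the $\mathcal O$-span of $1$ and the powers of these $\phi_v$ is a ring.

This ring contains each $W_m$, which is a product of factors $(1-cvu)/(1-vu)=1+(1-c)\phi_v$ with $c\in\mathbb C^\times$. Equation (4.4) is solved by partial sums, so by induction all coefficients lie in $\mathcal O$. Both specializations solve the corresponding equation (4.1) to the required order, and uniqueness applies. ∎

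### 4.3. The Correspondence

Let $\mathcal H^{\rm ell}_{nN}$ be the $\mathbb C[[p]]$-span of the functions $\Psi^{(n)}_{\boldsymbol\lambda}$.

**Theorem 4.4.** *For $n\ge k$ there is an embedding*
$$\iota_n:\ \bigoplus_{k'=0}^kQK_{\mathsf T}(\mathcal M_{N,k'})\hookrightarrow\mathcal H^{\rm ell}_{nN},\qquad\psi_{\boldsymbol\lambda}\mapsto\Psi^{(n)}_{\boldsymbol\lambda},$$
*deforming the embedding of [K], with the following properties.*

1. *Each coefficient of $\mathscr E^{(n)}_{\boldsymbol\lambda}$ in $u$ and $p$ is, for all large $n$, a fixed rational function of $\hbar^n$. This function is regular at $0$, and its value there is the corresponding coefficient of $X_\hbar[\mathscr Y_{\boldsymbol\lambda}]$. Thus, in every order in $p$,*
$$\iota_n^{-1}E_r\,\iota_n=\mathbb X_r+O(\hbar^n)\qquad(r\ge1).$$
2. *The operators $\mathbb X_1,\dots,\mathbb X_r$ generate the same $\mathbb C[[p]]$-algebra as quantum multiplication by $\mathscr U,\dots,\Lambda^r\mathscr U$. All the $\mathbb X_r$ together generate the localized quantum K-ring.*
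3. *Quantum multiplication by $\mathscr U$ acts on $\psi_{\boldsymbol\lambda}$ by*
$$\lim_{n\to\infty}(1-\hbar)\,\frac{(p\hbar;p)_\infty\,(p/(q\hbar);p)_\infty}{(p;p)_\infty\,(p/q;p)_\infty}\ \mathscr E_1^{(n)}.\tag{4.7}$$

*Proof.* The $\Psi^{(n)}_{\boldsymbol\lambda}$ have distinct joint eigenvalues, so $\iota_n$ is injective.

Apply Lemma 4.3 with $\Gamma'=\Gamma^+$, $\Gamma''=\Gamma^-$, $\Gamma=\Gamma_n$ and $K_0=\hbar^n$. Only finitely many $\phi_v$ occur below a given order, so the hypotheses hold for large $n$. Moreover,
$$Y^{[\hbar]}_{\Gamma_n}(u)=Y^{[\hbar]}_{\Gamma^+}(u)/P^{[\hbar]}(\hbar^nu)$$
has Taylor coefficients polynomial in $\hbar^n$. Proposition 4.2 now gives (1).

The first claim of (2), and claim (3), follow from (3.4). The functions $\mathscr Y_{\boldsymbol\lambda}|_{p=0}$ are pairwise distinct. By Lagrange interpolation, the $\mathbb X_r$ therefore generate all operators diagonal in the basis $\psi_{\boldsymbol\lambda}$. ∎

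**Remark.** This proves [K, Conjecture 5.4]. The factor $\hbar^{n-1}$ in that conjecture is absorbed in our $E_1$. Its factor $(pq\hbar;p)_\infty$ should read $(p/(q\hbar);p)_\infty$, as in [KS2] and as the example below confirms.

The correspondence also runs backwards. Let $\boldsymbol\lambda+(c^n)$ be obtained by adding $c$ boxes to each of the first $n$ rows of every $\lambda^{(l)}$.

**Theorem 4.5.** *Fix $n$ and $\boldsymbol\lambda$. Let $\mathscr Y_c$ be the eigenvalue (3.2) for the fixed point $\boldsymbol\lambda+(c^n)$ of $\mathcal M_{N,k+cnN}$, with framing weights $q^{-c}w_l$. Each coefficient of $X_\hbar[\mathscr Y_c]$ is, for large $c$, a fixed rational function of $q^{-c}$, whose value at $0$ is the corresponding coefficient of $\mathscr E^{(n)}_{\boldsymbol\lambda}$. In particular, for $|q|>1$ and coefficient by coefficient,*
$$\mathscr E^{(n)}_{\boldsymbol\lambda}=\lim_{c\to\infty}X_\hbar[\mathscr Y_c].$$

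*Proof.* Let $\Gamma''$ be the configuration with $A=\{w_l\hbar^i:i\ge n\}$. The configuration of the new fixed point has $A=A(\Gamma_n)\cup q^{-c}A(\Gamma'')$. Apply Lemma 4.3 with $\Gamma'=\Gamma_n$ and $K_0=q^{-c}$, and then Proposition 4.2. ∎

Taking $n=1$ and $\boldsymbol\lambda=\varnothing$, we see that the ADHM Bethe equations determine all $N$-particle eRS eigenvalues at arbitrary generic spectral parameters $a_l=w_l$.

### 4.4. Example

Let $N=1$, $w_1=1$, $\boldsymbol\lambda=\varnothing$ and $K=\hbar^n$. Equation (4.4) gives
$$d_1=C_1(\phi_1-\phi_{K/\hbar}),\qquad h_1=C_1(\phi_1-\phi_{K/q}),\qquad C_1=\frac{(1-\kappa)(1-K)}{1-\kappa K}.$$
Hence
$$\mathscr E^{(n)}_1=\frac{1-K}{1-\hbar}-p\,\frac{(1-\kappa)(1-K)(1-K/\hbar)}{1-\kappa K}+O(p^2).$$
At $K=0$, formula (4.7) returns $1+O(p^2)$, as it must. The rate $\hbar^n$ in Theorem 4.4 cannot be improved.

## 5. Convergence

By Proposition 4.2, each $\boldsymbol\lambda$ determines a surface $\Sigma_{R'}$ as in Section 3.3.

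**Theorem 5.1.** *Let $|q|>1$ and $R'<R$. There are $\beta>0$ and a closed discrete set $\mathcal D\subset\Sigma_{R'}$, not containing $o$, with the following property. Let $\Omega\ni o$ be open and connected, with compact closure in $\Sigma_{R'}\setminus\mathcal D$. For all large $n$, the series $\mathscr E_r^{(n)}$ converge near $p=0$ and continue holomorphically to $\Omega$, and*
$$\mathscr E^{(n)}_{\boldsymbol\lambda}(u)=X_\hbar[\mathscr Y_{\boldsymbol\lambda}](u)+O(|\hbar|^{\beta n})$$
*uniformly on $\Omega$ and for bounded $u$. In particular, these series have a common disc of convergence.*

We glue the solutions for $\Gamma^+$ and $\Gamma^-$ and then correct the error. Put $K=\hbar^n$. In Sections 5.1–5.4, constants are independent of $n$ and locally uniform on $\Sigma_{R'}$.

For $\Gamma^-$ we now form (4.2) from $Y^-=u^N/P(u)$. This multiplies $W_m$ by $\kappa^{N\binom m2}$ and preserves (4.3). Denote the three bilinear maps by $\mathcal F^\pm$ and $\mathcal F_n$.

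### 5.1. Function Spaces

Let $\mathcal B_\alpha(S)$ be the Banach space of meromorphic functions on $\mathbb C^\times$ with finite norm $\|\cdot\|_{S,\alpha}$. We measure the first argument of $\mathcal F$ with $S=A$, the second with $S=B$, and its value with $S=V$. We drop $S$ from the notation for norms.

Since $|q|>1$, the moduli $|v_i|$ decrease geometrically along each path. Ratios of two vertices with modulus in $[\frac12,2]$ belong to a finite set independent of $n$. Hence, for $S\subset V$, the function $\delta_S(u)$ is uniformly comparable to $\min(1,\inf_{v\in S}|1-vu|)$.

**Lemma 5.2.**

1. *For $0<\alpha<1$, the space $\mathcal B_\alpha(S)$ consists of the sums $\sum_{v\in S}x_v\phi_v$ with $\sup|x_v||v|^\alpha<\infty$. This supremum is a uniformly equivalent norm.*
2. *For $0<\alpha<1$, the map $L:\mathcal B_\alpha(A)\oplus\mathcal B_\alpha(B)\to\mathcal B_\alpha(V)$ is invertible.*
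3. *For $0\le\alpha,\alpha'\le1$, the $m$-th term of $\mathcal F(d,h)$ has $(\alpha+\alpha')$-norm at most*
$$C^{1+|m|}(R'/R)^{\binom m2}\|d\|_\alpha\|h\|_{\alpha'}.$$

*Proof.* (1) The norm bounds the residues as stated. Conversely, $\sum_v|v|^{-\alpha}\min(1,|vu|)\le C|u|^\alpha$. Subtracting the partial fraction sum from a function leaves a holomorphic function on $\mathbb C^\times$ that is $O(|u|^\alpha)$. All its Laurent coefficients vanish, because $\alpha\notin\mathbb Z$.

(2) By (4.6), the inverse is given by partial sums starting from the end where $|v|\to\infty$. These converge geometrically.

(3) Replace each factor $1-vu$ of $Y$ by $\max(1,|vu|)$, and $u^N$ by $|u|^N$. Up to bounded factors, the result for $\Gamma^+$, $\Gamma^-$ and $\Gamma_n$ is respectively
$$\max(1,|u|)^N,\qquad\min(1,|u|)^N,\qquad\big(\max(1,|u|)/\max(1,|Ku|)\big)^N .$$
Each grows by a factor of at most $R^{-j}$ under $u\mapsto\kappa^ju$, for $j\ge0$. So (4.2) and (4.3) give
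$$\delta_V(u)|W_m(u)|\le C^{1+|m|}R^{-\binom m2}\,\delta_A(\hbar^{1-m}u)\,\delta_B(q^mu).\tag{5.1}$$
The claim follows. ∎

### 5.2. An Approximate Solution

Let $(d^+,h^+)$ be the solution for $\Gamma^+$. Its entries are the functions $x$ of Proposition 3.3 multiplied by $\big(Q(u)/Q(t'u)\big)|_{p=0}$. So they are holomorphic on $\Sigma_{R'}$, and
$$\|d^+-1\|_\gamma+\|d^+-c_\infty\|_{-\gamma}\le C,\tag{5.2}$$
with the same bound for $h^+$. By analytic continuation, $\mathcal F^+(d^+,h^+)=0$ on all of $\Sigma_{R'}$.

Let $\bar d,\bar h,\bar W_m$ be the same objects for $\boldsymbol\lambda=\varnothing$ and framing weights $w_l^{-1}$. Formula (4.2) gives $W^-_m(u)=\bar W_{1-m}(1/u)$. Therefore
$$d^-(u)=\bar d(\hbar/u)/c_\infty,\qquad h^-(u)=\bar h(q/u)/c_\infty$$
solve $\mathcal F^-=0$. They satisfy (5.2) with $c_\infty^{-1}$ in place of $c_\infty$.

Define
$$\tilde h=h^+(u)+c_\infty\big(h^-(Ku)-1\big).$$
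Define $\tilde d$ in the same way, but delete from its partial fraction expansion the terms $\phi_v$ with $v\notin A(\Gamma_n)$.

By (5.2), the coefficient of $\phi_v$ in $d^\pm$ is $O(\min(|v|,|v|^{-1})^\gamma)$. So the deleted coefficients have total size $O(|K|^\gamma)$. We obtain $\|\tilde d\|_0+\|\tilde d-1\|_\gamma\le C$ and
$$\begin{aligned}\delta_A\,|\tilde d-d^+|&\le C|K|^{\gamma/4}&&\text{for }|u|\le|K|^{-3/4},\\ \delta_A\,|\tilde d-c_\infty d^-(Ku)|&\le C|K|^{\gamma/4}&&\text{for }|u|\ge|K|^{-1/4}.\end{aligned}\tag{5.3}$$
The same bounds hold for $\tilde h$.

**Lemma 5.3.** *For $0<\alpha\le\gamma/2$, we have $\|\mathcal F_n(\tilde d,\tilde h)\|_\alpha\le C|K|^{\gamma/8}$.*

*Proof.* In the two regions of (5.3), $Y_{\Gamma_n}$ equals a constant multiple of $Y^+(u)$, respectively $Y^-(Ku)$, up to a factor $1+O(|K|^{1/4})$.

For $|u|\le|K|^{-1/2}$, compare $\mathcal F_n(\tilde d,\tilde h)$ term by term with $\mathcal F^+(d^+,h^+)=0$. For $|u|\ge|K|^{-1/2}$, compare it with $c_\infty^2\mathcal F^-(d^-,h^-)(Ku)=0$. If $|m|\le cn$ with $c$ small, all shifted arguments stay in the relevant region. The remaining terms are $O(e^{-c'n^2})$ by Lemma 5.2(3). Thus the $0$-norm is $O(|K|^{\gamma/4})$.

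Next write
$$\mathcal F_n(\tilde d,\tilde h)=\sum_m(-1)^mp^{\binom m2}(W_m-1)+\mathcal F_n(\tilde d-1,\tilde h)+\mathcal F_n(1,\tilde h-1).$$
The function $W_m-1$ lies in $\langle V\rangle$ and involves only $\phi_v$ with $|v|\le C^{1+|m|}$. By (5.1) and Lemma 5.2, all three summands have bounded $\gamma$-norm. Finally, use $\|\cdot\|_\alpha\le\|\cdot\|_0^{1-\alpha/\gamma}\|\cdot\|_\gamma^{\alpha/\gamma}$. ∎

### 5.3. The Linearized Equation

Fix $0<\alpha<\gamma/8$ so small that
$$R'/R<\min(|\hbar|,|q|^{-1})^\alpha.\tag{5.4}$$
Let $L_n(f,g)=\mathcal F_n(f,\tilde h)+\mathcal F_n(\tilde d,g)$, and let $L^\pm$ be the linearizations of $\mathcal F^\pm$ at $(d^\pm,h^\pm)$. These are bounded operators $\mathcal B_\alpha(A)\oplus\mathcal B_\alpha(B)\to\mathcal B_\alpha(V)$. They are locally bounded and pointwise holomorphic in $\sigma\in\Sigma_{R'}$, hence holomorphic in norm. At $o$ each equals $L$.

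**Lemma 5.4.** *The operators $L^\pm$ are invertible outside a closed discrete set $\mathcal D\not\ni o$. For $\Omega$ as in Theorem 5.1 and large $n$, the operators $L_n$ are invertible on $\overline\Omega$, with uniformly bounded inverses.*

*Proof.* *Step 1.* Take operators of one of the three types at points $\sigma_j\to\sigma$, with $n_j\to\infty$ in the case of $L_n$. Suppose they send unit vectors $(f_j,g_j)$ to a null sequence. Choose $u_j$ at which half the norm is attained. We claim that, along a subsequence, $u_j$ stays in a compact subset of $\mathbb C^\times$, or in the case of $L_n$ that one of $u_j$ and $\hbar^{n_j}u_j$ does.

Suppose not, and consider $|u_j|^{-\alpha}(f_j,g_j)(u_ju)$. Along a subsequence, the rescaled paths converge to straight ones, all horizontal or all vertical. By Montel's theorem, the functions converge to a pair $(f,g)\ne0$ of finite norm. By (5.2) and (5.3), the functions at which we linearize tend to nonzero constants off their poles. Lemma 5.2(3) lets us pass to the limit term by term.

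In the horizontal case $W_m\to1$. The function $f$ has no poles, so it vanishes, and
$$\sum_m(-1)^mp^{\binom m2}g(q^mu)=0 .$$
For generic $u$, the bounded sequence $|q|^{-\alpha i}g(q^iu)$ is thus annihilated by a convolution with symbol $(p;p)_\infty\theta(z)$ on the circle $|z|=|q|^\alpha$. By (5.4), the symbol has no zero there. Its reciprocal has an absolutely convergent Laurent series, so $g=0$.

In the vertical case $W_m\to\kappa^{N\binom m2}$. The same argument applies with $f$ and $g$ exchanged and $(p,q)$ replaced by $(p_*,\hbar^{-1})$. Both cases contradict $(f,g)\ne0$.

*Step 2.* Consider a bounded sequence whose image under $L^\pm(\sigma)$ tends to zero. A subsequence converges locally to an element of the kernel. Step 1, applied to the normalized differences, shows that it converges in norm. Hence $L^\pm(\sigma)$ has finite-dimensional kernel and closed range.

Its index is constant on the connected surface $\Sigma_{R'}$, and it is invertible at $o$. The analytic Fredholm theorem gives $\mathcal D$.

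*Step 3.* Suppose the $L_n$ are not uniformly bounded below on $\overline\Omega$ as $n\to\infty$. Step 1 and Montel's theorem then produce a nonzero element of $\ker L^+(\sigma)$ or $\ker L^-(\sigma)$, with $\sigma\in\overline\Omega$. This is impossible. Since $L_n(o)$ is invertible and $\overline\Omega$ is connected, the method of continuity finishes the proof. ∎

### 5.4. Proof of Theorem 5.1

The equation $\mathcal F_n(\tilde d+f,\tilde h+g)=0$ is equivalent to
$$(f,g)=-L_n^{-1}\big(\mathcal F_n(\tilde d,\tilde h)+\mathcal F_n(f,g)\big).$$
Every $v\in A(\Gamma_n)$ satisfies $|v|\ge c|K|$, so Lemma 5.2(1) gives $\|f\|_0\le C|K|^{-\alpha}\|f\|_\alpha$. Consequently
$$\|\mathcal F_n(f,g)\|_\alpha\le C|K|^{-\alpha}\|f\|_\alpha\|g\|_\alpha .$$
Since $\alpha<\gamma/8$, Lemmas 5.3 and 5.4 make the right side a contraction on a ball of radius $C|K|^{\gamma/8}$, for large $n$. Its fixed point is holomorphic on $\Omega$ and vanishes at $o$.

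The Taylor coefficients of $(\tilde d+f-1,\tilde h+g-1)$ at $o$ lie in $\mathcal B_\alpha$ and satisfy (4.4). By Lemma 5.2(2), they are those of the formal solution for $\Gamma_n$. Proposition 4.2 now gives
$$\mathscr E^{(n)}_{\boldsymbol\lambda}=(\tilde d+f)\prod_{v\in A(\Gamma_n)}(1-vu),\qquad X_\hbar[\mathscr Y_{\boldsymbol\lambda}]=d^+\prod_{v\in A(\Gamma^+)}(1-vu).$$
By (5.3), these entire functions of $u$ differ by $O(|K|^{\gamma/8})$ on any fixed circle, and hence inside it. Take $\beta=\gamma/8$. ∎

### 5.5. Sharpness

If $|q\hbar|\ge1$, then $|p|<R$ is the whole disc on which the eRS operators are defined. The next statement treats $|q\hbar|<1$ and the hypothesis on $q$.

**Proposition 5.5.** *Let $\boldsymbol\lambda=\varnothing$.*

1. *If $|q\hbar|<1$, the limit of $\mathscr E^{(n)}_N$ has a pole at $p=(q\hbar)^N$. Its radius of convergence is exactly $R$.*
2. *Let $N=1$ and fix $\hbar$. For $q$ in a dense $G_\delta$ subset of the unit disc, there is no neighbourhood of $(u,p)=(0,0)$ on which the $\mathscr E^{(n)}_\varnothing$ are holomorphic and uniformly bounded for large $n$.*

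*Proof.* (1) Put $r=N$ and $\Lambda_j=e_j(w)$ in (3.3). The only denominator that vanishes on $|p|\le R$ is $1-p\kappa^N$. It occurs only in the term with $r_1=N$.

(2) Take $w_1=1$ and generic $q$ with $|q|<1$. By Proposition 4.2,
$$\mathscr H=\frac{(u;q)_\infty}{(Ku;q)_\infty}\,h_{\Gamma_n},\qquad B=\{q^j:j\ge0\}\cup\{Kq^{-j}:j\ge1\}.$$
Let $b_j\in\mathbb C[[p]]$ be the residue of $\mathscr H\,du/u$ at $u=q^j/K$. Then $\operatorname{ord}_pb_j\to\infty$ as $j\to+\infty$, and (2.2) gives
$$\sum_m(-1)^mp^{\binom m2}\,\mathscr E(\hbar^{1-m}q^j/K)\,b_{j+m}=0.\tag{5.5}$$

We claim that $\operatorname{ord}_pb_j\ge j$. Otherwise, among the counterexamples of least order, take the one with the largest $j$. In (5.5) the term $m=0$ then has strictly smaller order than all the others, which is impossible.

So for $j\ge1$, only $m=0$ and $m=-1$ contribute to the coefficient of $p^j$ in (5.5). This gives
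$$[p^j]\,b_j=-\frac{(K^{-1};q)_\infty}{(q;q)_\infty}\prod_{i=1}^j\frac{1-\hbar q^i}{1-\hbar^{1-n}q^i}.\tag{5.6}$$

Let $q_0^j=\hbar^{n-1}$, with $n\ge3$ and $\gcd(j,n-1)=1$. Then $K\notin q_0^{\mathbb Z}$, and (5.6) has a pole at $q_0$.

The Taylor coefficients of $\mathscr E$ are rational in $q$. Suppose they were all regular at $q_0$. By Theorem 2.2, so would be those of $\mathscr H$ and of $h_{\Gamma_n}$. The elements of $B$ remain distinct at $q_0$. A Vandermonde argument would then make the partial fraction coefficients of $[p^j]h_{\Gamma_n}$ regular, contradicting (5.6).

So some coefficient $[u^rp^i]\mathscr E^{(n)}_\varnothing$ with $r,i\ge1$ has a pole at $q_0$. For each $J$, the points $q_0$ with $n\ge J$ are dense in the disc. Hence the open set where
$$\big|[u^rp^i]\mathscr E^{(n)}_\varnothing\big|>J^{r+i}\quad\text{for some }n\ge J\text{ and }r,i\ge1$$
is dense. Baire's theorem and Cauchy's estimates complete the proof. ∎

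**Remark.** We have not determined the set $\mathcal D$, and we make no analytic claim for $|q|=1$. Theorem 5.1 concerns eigenvalues. The eigenfunctions are used only as formal series.

## Appendix A. Nondegeneracy of the Bethe Roots

We prove Lemma 3.1. By [KPSZ, §2],
$$\tau(s)=\lim_{\omega\to1}Z^{(\tau)}/Z^{(1)},$$
where $Z^{(\tau)}$ is the vertex function at $\boldsymbol\lambda$ and $\omega$ rotates the base curve. In our normalization, the localization formula (see [S, §4]) is
$$Z^{(\tau)}=\sum_{\mathbf d}(\kappa^Np)^{|\mathbf d|}\operatorname{wt}(\mathbf d)\,\tau(\chi_1\omega^{d_1},\dots,\chi_k\omega^{d_k}),$$
$$\operatorname{wt}(\mathbf d)=\prod_{b,l}\frac{(q\hbar\chi_b/w_l)_{d_b}}{(\omega\chi_b/w_l)_{d_b}}\prod_{b,c}\frac{(\hbar y)_e\,(\omega y)_e}{(\omega y/q)_e\,(q\hbar y)_e}.$$
Here $\mathbf d$ runs over reverse plane partitions of shape $\boldsymbol\lambda$, and $y=\chi_b/\chi_c$, $e=d_b-d_c$, $(x)_e=(x;\omega)_e$.

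Fix a box $b_0$. Let $U$ be the set of boxes of its diagram whose row and column indices are at least those of $b_0$. The unique smallest $\mathbf d$ with $d_{b_0}>0$ is the indicator $1_U$. Its weight is
$$\prod_{b\in U,\,l}\frac{1-q\hbar\chi_b/w_l}{1-\omega\chi_b/w_l}\prod_{b\in U,\,c\notin U}\frac{(1-\hbar y)(1-\omega y)\big(1-\frac1{qy}\big)\big(1-\frac{q\hbar}{\omega y}\big)}{\big(1-\frac{\omega y}q\big)(1-q\hbar y)\big(1-\frac\hbar{\omega y}\big)\big(1-\frac1y\big)} .$$

At $\omega=1$, poles come from $y=q$, from $y=\hbar$, and from $\chi_b=w_l$. Zeros come from $y=q\hbar$. Let $U$ have $\ell_1$ rows and $\ell_2$ columns. The numbers of pairs with $y=q,\hbar,q\hbar$ are as follows.

- If $b_0$ is in neither the first row nor the first column, they are $\ell_1,\ \ell_2,\ \ell_1+\ell_2-1$.
- If $b_0$ is in the first column only, they are $0,\ \ell_2,\ \ell_2-1$. The first row is symmetric.
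- If $b_0$ is the corner box, there are no such pairs, and the framing factor has a pole.

In every case $\operatorname{wt}(1_U)$ has a pole of order exactly one.

Take $\tau=\sum_cf(s_c)$, where the polynomial $f(z)$ agrees to high order with $z-\chi_{b_0}$ at $\chi_{b_0}$, and with $0$ at the other $\chi_c$. Up to order $p^{|U|}$, all poles at $\omega=1$ have bounded order. Hence
$$s_{b_0}/\chi_{b_0}-1=(\kappa^Np)^{|U|}\lim_{\omega\to1}(\omega-1)\operatorname{wt}(1_U)+O(p^{|U|+1}).$$
So this series has order exactly $|U|$. In particular, no root equals any $w_l$.

If $\chi_b/\chi_c\in\{q,\hbar,\kappa\}$, the sets $U$ for $b$ and $c$ are strictly nested. The two orders then differ, so $s_b/s_c\ne\chi_b/\chi_c$. The remaining nondegeneracy conditions already hold at $p=0$. ∎
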